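\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Namba forcings and square sequences of width $\aleph_1$]{Semiproper Namba forcings, semistationary reflection, and square sequences of width $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\force}{\Vdash}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Pkl}{\mathcal{P}_{\kappa}\lambda}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\res}{\upharpoonright}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{clam}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
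\newtheorem{ques}[thm]{Question}

\begin{document}

\begin{abstract}
Suppose that the Namba forcing $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ over $\Pkl$. We show that $\square(\mu,{<}\aleph_2)$ fails for every regular $\mu\geq\aleph_3$ in the interval $[\kappa,2^{\lambda^{<\kappa}}]$. No cardinal arithmetic is assumed, and both the width and the interval are optimal. This improves a theorem of Tsukuura.

The proof has two parts. First, the hypothesis is equivalent to a semistationary reflection principle at $2^{\lambda^{<\kappa}}$. Second, a $\square(\mu,{<}\aleph_2)$-sequence with $\mu\geq\aleph_3$ yields a counterexample to semistationary reflection at $\mu$. In particular, $(\dagger)$ and Rado's Conjecture each refute $\square(\mu,{<}\aleph_2)$ for all regular $\mu\geq\aleph_3$, whether or not $\CH$ holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

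A strongly compact cardinal $\kappa$ rules out square sequences of width less than $\kappa$ at every regular cardinal from $\kappa$ on. Hayut~\cite{hayut} found a local form of this fact. He proved that, for $\lambda=\lambda^{<\kappa}$, every $\kappa$-complete filter over $\lambda$ extends to a $\kappa$-complete ultrafilter if and only if $\mathcal{L}_{\kappa\kappa}$ is compact for languages of size $2^\lambda$. He deduced that $\square(\mu,{<}\kappa)$ then fails for all regular $\mu\in[\kappa,2^\lambda]$.

At $\aleph_2$, a counterpart of strong compactness is the principle $(\dagger)$ of~\cite{fms}, which says that all posets preserving stationary subsets of $\omega_1$ are semiproper. It is equivalent to the semistationary reflection principle $\SSR$~\cite{shelah}. Tsukuura~\cite{tsukuura1,tsukuura2} measured fragments of $(\dagger)$ by the Namba forcings $\Nm(\kappa,\lambda,F)$, and obtained the following analogue of Hayut's corollary.

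\begin{thm}[Tsukuura {\cite[Theorem 1.2]{tsukuura2}}]\label{thm:old}
Let $\aleph_2\leq\kappa\leq\lambda$ be regular with $\lambda^{<\kappa}=\lambda$. If $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ over $\Pkl$, then there is no $\square(\mu,{<}\aleph_1)$-sequence for any regular $\mu\in[\lambda,2^\lambda]$.
\end{thm}

The bound ${<}\aleph_1$ is also the one known for the full principle $\SSR$. Sakai and Veli\v{c}kovi\'c~\cite{sv} showed that $\SSR$ refutes $\square(\mu)$ for all regular $\mu\geq\aleph_2$. Torres-P\'erez and Wu~\cite{tpw} extended this to $\square(\mu,{<}\aleph_1)$. They also showed that $\SSR+\lnot\CH$ gives the strong tree property at $\aleph_2$, which refutes $\square(\mu,{<}\aleph_2)$. Whether $\SSR$ alone refutes $\square(\mu,{<}\aleph_2)$ for $\mu\geq\aleph_3$ was left open; see \cite[Section 5]{tsukuura2}, and \cite{hayut} for a version concerning Rado's Conjecture. That conclusion is known to follow from diagonal simultaneous reflection of stationary sets~\cite{fuchs}. However, $\SSR$ does not even imply simultaneous reflection for pairs~\cite{zhang}.

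Our main theorem reaches width $\aleph_1$ and drops all assumptions on $\lambda$.

\begin{thm}\label{thm:main}
Let $\kappa\geq\aleph_2$ be regular and let $\lambda\geq\kappa$ be any cardinal. Suppose that $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ over $\Pkl$. Let $\mu\in[\kappa,2^{\lambda^{<\kappa}}]$ be regular.
\begin{enumerate}
\item If $\mu\geq\aleph_3$, then $\square(\mu,{<}\aleph_2)$ fails.
\item If $\mu=\aleph_2$, then $\square(\mu,{<}\aleph_1)$ fails.
\end{enumerate}
\end{thm}

Neither width can be increased, and neither end of the interval can be moved (Proposition~\ref{prop:optimal}).

Theorem~\ref{thm:main} combines two independent results. The first is the analogue of Hayut's equivalence itself. Write $\R(\theta,\kappa)$ for the statement that every semistationary subset of $[\theta]^\omega$ has a semistationary subset of size less than $\kappa$.

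\begin{thm}\label{thm:equiv}
Let $\kappa\geq\aleph_2$ be regular, let $\lambda\geq\kappa$, and let $\theta=2^{\lambda^{<\kappa}}$. The following are equivalent:
\begin{enumerate}
\item $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ over $\Pkl$.
\item $\R(\theta,\kappa)$.
\end{enumerate}
If $\kappa=\aleph_2$, or if $\nu^{\omega}<\kappa$ for all $\nu<\kappa$, then these are also equivalent to:
\begin{enumerate}
\item[(3)] $\SSR([\theta]^\omega,{<}\kappa)$.
\end{enumerate}
\end{thm}

The implication from (3) to (1) is essentially due to Tsukuura~\cite{tsukuura1,tsukuura2}; the converse is new. It also removes the inaccessibility of $\kappa$ from \cite[Theorem 6.1]{tsukuura2}, which answers \cite[Question 8.1]{tsukuura2} (Corollary~\ref{coro:refl}).

The second result concerns square sequences only.

\begin{thm}\label{thm:square}
Let $\tau\in\{\aleph_1,\aleph_2\}$ and let $\mu>\tau$ be regular. If $\square(\mu,{<}\tau)$ holds, then there is a stationary $S\subseteq[\mu]^\omega$ such that $S\cap[\beta]^\omega$ is non-semistationary for every $\beta<\mu$.
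\end{thm}

The case $\tau=\aleph_1$ is essentially in~\cite{tpw}. We include it because the same proof covers it. The case $\tau=\aleph_2$ settles the problem above.

\begin{coro}\label{coro:dagger}
Each of $(\dagger)$, $\SSR$ and Rado's Conjecture implies that $\square(\mu,{<}\aleph_2)$ fails for all regular $\mu\geq\aleph_3$.
\end{coro}

Finally, we show that two natural strengthenings of these results are false. One cannot add ``$\Nm(\kappa,\theta)$ is semiproper'' to the list in Theorem~\ref{thm:equiv}. This answers \cite[Question 8.4]{tsukuura2}.

\begin{thm}\label{thm:model1}
Assume Martin's Maximum $(\MM)$, and let $\lambda\geq\aleph_2$ be regular. There is a generic extension, with the same cofinalities up to $\lambda^+$, in which $\lambda^{\aleph_1}=\lambda$, $2^\lambda=\lambda^+$, and:
\begin{enumerate}
\item $\Nm(\aleph_2,\lambda,F)$ is semiproper for every $\aleph_2$-complete fine filter $F$ over $\mathcal{P}_{\aleph_2}\lambda$.
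\item $\Nm(\aleph_2,2^\lambda)$ is not semiproper.
\end{enumerate}
\end{thm}

Nor can one replace filters over $\Pkl$ by filters over $\lambda$ without some cardinal arithmetic. In \cite[Section 5]{tsukuura2}, the failure of $\square(\aleph_3)$ is derived from a hypothesis on filters over $\aleph_2$ together with $2^{\aleph_1}=\aleph_2$. The latter assumption is necessary.

\begin{thm}\label{thm:model2}
If there is a supercompact cardinal, then in some generic extension $\square_{\aleph_2}$ holds and $\Nm(\aleph_2,F)$ is semiproper for every $\aleph_2$-complete filter $F$ over $\aleph_2$.
\end{thm}

The sections are arranged as follows.
\begin{itemize}
\item \textbf{Section~\ref{sec:pre}:} Background on semistationary sets, Namba forcings and square sequences.
\item \textbf{Section~\ref{sec:filter}:} A filter built from a non-reflecting set, and the proof of Theorem~\ref{thm:equiv}.
\item \textbf{Section~\ref{sec:square}:} The proof of Theorem~\ref{thm:square}.
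\item \textbf{Section~\ref{sec:main}:} The proof of Theorem~\ref{thm:main} and its optimality.
\item \textbf{Section~\ref{sec:models}:} The proofs of Theorems~\ref{thm:model1} and~\ref{thm:model2}.
\item \textbf{Section~\ref{sec:ques}:} Two remaining questions.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

We write $E^\mu_\tau$ for $\{\alpha<\mu\mid\cf(\alpha)=\tau\}$. For a set $C$ of ordinals, $\Lim(C)$ is the set of nonzero $\alpha<\sup C$ with $\sup(C\cap\alpha)=\alpha$. The letter $\chi$ stands for a sufficiently large regular cardinal, and $\lhd$ for a well-order of $\mathcal{H}_\chi$. Given an expansion of $\langle\mathcal{H}_\chi,\in,\lhd\rangle$ in a countable language, $\Sk(X)$ is the Skolem hull of $X$ in it. Filters are proper and contain all cofinite sets. The family of $F$-positive sets is $F^+$.

\subsection{Semistationary sets}

Let $W\supseteq\omega_1$. Write $x\sqsubseteq y$ if $x\subseteq y$ and $x\cap\omega_1=y\cap\omega_1$. A set $S\subseteq[W]^\omega$ is \emph{semistationary} if $\{y\in[W]^\omega\mid\exists x\in S\,(x\sqsubseteq y)\}$ is stationary. We only consider those $x\in[W]^\omega$ for which $x\cap\omega_1$ is a nonzero limit ordinal. Discarding the others does not affect the semistationarity of any set.

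We say that $f:[W]^{<\omega}\to\omega_1$ \emph{kills} $x$ if $f(s)\geq x\cap\omega_1$ for some finite $s\subseteq x$. It kills $S$ if it kills every member of $S$. It is \emph{monotone} if $s\subseteq t$ implies $f(s)\leq f(t)$.

\begin{lem}\label{lem:kill}
A set $S\subseteq[W]^\omega$ is non-semistationary if and only if some function kills $S$. This function can be taken to be monotone.
\end{lem}
\begin{proof}
If $y$ is closed under $f$ and $x\sqsubseteq y$, then $f$ does not kill $x$. This gives one direction.

Conversely, suppose that $S$ is non-semistationary. Take $H:[W]^{<\omega}\to W$ such that no $y\in[W]^\omega$ closed under $H$ satisfies $x\sqsubseteq y$ for an $x\in S$. Write $\mathrm{cl}$ for closure under $H$, and let $f(s)=\sup(\mathrm{cl}(s)\cap\omega_1)$. For $x\in S$, the set $\mathrm{cl}(x)$ contains a countable ordinal $\geq x\cap\omega_1$. This ordinal lies in $\mathrm{cl}(s)$ for some finite $s\subseteq x$.
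\end{proof}

We use the following consequences freely. Semistationarity does not depend on the choice of $W$. A countable union of non-semistationary sets is non-semistationary. A non-semistationary set remains so in any outer model with the same $\omega_1$. Lastly, for $\theta\geq\aleph_2$, the principle $\R(\theta,\kappa)$ applies to subsets of $[W]^\omega$ whenever $|W|\leq\theta$.

The principle $\SSR([\theta]^\omega,{<}\kappa)$ says that for each semistationary $S\subseteq[\theta]^\omega$ there is $a\in\mathcal{P}_\kappa\theta$ such that $S\cap[a]^\omega$ is semistationary. $\SSR$ is the assertion that $\SSR([\theta]^\omega,{<}\aleph_2)$ holds for all $\theta\geq\aleph_2$.

\begin{lem}\label{lem:RSSR}
Let $\kappa\geq\aleph_2$ be regular. Then $\R(\theta,\kappa)$ implies $\SSR([\theta]^\omega,{<}\kappa)$. The converse holds if $\kappa=\aleph_2$, or if $\nu^\omega<\kappa$ for all $\nu<\kappa$.
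\end{lem}
\begin{proof}
Only the converse for $\kappa=\aleph_2$ needs an argument. Suppose that $S\cap[a]^\omega$ is semistationary, where $\omega_1\subseteq a$ and $|a|=\aleph_1$. Write $a$ as the union of a continuous increasing chain $\langle a_i\mid i<\omega_1\rangle$ of countable sets. For stationarily many $i$ we can pick $x_i\in S$ with $x_i\sqsubseteq a_i$. These $x_i$ form a semistationary set.
\end{proof}

A poset $P$ is \emph{semiproper} if, for club many countable $M\prec\mathcal{H}_\chi$, every $p\in P\cap M$ has an extension forcing $M[\dot G]\cap\omega_1=M\cap\omega_1$. Semiproper posets, and in particular $\sigma$-closed posets, preserve semistationarity~\cite{shelah}.

\subsection{Namba forcings}

Let $F$ be an $\aleph_2$-complete filter over a set $Z$. A condition of $\Nm(Z,F)$ is a tree $p\subseteq{}^{<\omega}Z$ with a node $\tr(p)$, its trunk, such that every node is comparable with $\tr(p)$ and
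\[
\Suc_p(t)=\{z\in Z\mid t^\frown\langle z\rangle\in p\}\in F^+\quad\text{whenever }\tr(p)\subseteq t\in p .
\]
The order is inclusion. In~\cite{tsukuura2} the nodes are required to be $\subseteq$-increasing. The proofs below only pass to subtrees of given conditions, so they work with either convention.

We write $\Nm(\kappa,\lambda,F)$ when $Z=\Pkl$. A filter over $\Pkl$ is \emph{fine} if it contains $\{z\mid\alpha\in z\}$ for each $\alpha<\lambda$. We write $\Nm(\kappa,\lambda)$ when $F$ is the least $\kappa$-complete fine filter. The entries of the generic branch then cover $\lambda$. Hence $\Nm(\kappa,\lambda)$ forces $\cf(\lambda)=\omega$ if $\lambda$ is regular.

Put $W_Z=\omega_1\cup{}^{Z}\omega_1$. For a countable set $x$ with $x\cap\omega_1\in\omega_1$, let
\[
Z_x=\{z\in Z\mid f(z)<x\cap\omega_1\text{ for all }f\in x\cap{}^Z\omega_1\}.
\]
The next lemma is a form of the criterion of Shelah~\cite[Chapter XII]{shelah} and Tsukuura~\cite{tsukuura1,tsukuura2}. We give the proof for completeness.

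\begin{lem}\label{lem:criterion}
Let $F$ be an $\aleph_2$-complete filter over $Z$.
\begin{enumerate}
\item If $\Nm(Z,F)$ is semiproper, then $Z_M\in F^+$ for club many countable $M\prec\mathcal{H}_\chi$.
\item Suppose that $S_A=\{x\in[W_Z]^\omega\mid Z_x\cap A\notin F^+\}$ is non-semistationary for every $A\in F^+$. Then $\Nm(Z,F)$ is semiproper.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $Z,F\in M$ and that $q$ forces $M[\dot G]\cap\omega_1=M\cap\omega_1$. Let $n$ be the length of $\tr(q)$, and let $\dot z_n\in M$ name the value of the generic branch at $n$. Then $q\force f(\dot z_n)<M\cap\omega_1$ for all $f\in M\cap{}^Z\omega_1$. For each $z\in\Suc_q(\tr(q))$, some extension of $q$ forces $\dot z_n=z$. So $\Suc_q(\tr(q))\subseteq Z_M$.

(2) We first check that a name $\dot\xi$ for an element of $\omega_1^V$ can be decided below any $p$ without changing the trunk. Call a node $t\supseteq\tr(p)$ of $p$ \emph{good} if some $q\leq p$ with trunk $t$ decides $\dot\xi$, and \emph{bad} otherwise. Suppose that $t^\frown\langle z\rangle$ is good for a positive set of $z$. By $\aleph_2$-completeness, the witnesses decide the same value for a positive set of $z$. Their union shows that $t$ is good. So, if $\tr(p)$ were bad, there would be $p'\leq p$ all of whose nodes extending $\tr(p)$ are bad. This is absurd, since some extension of $p'$ decides $\dot\xi$.

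Let $\mathcal{A}=\langle\mathcal{H}_\chi,\in,\lhd,Z,F\rangle$, let $N\prec\mathcal{A}$ be countable, and let $A\in N\cap F^+$. Some function in $N$ kills $S_A$, and it cannot kill $N\cap W_Z$. Therefore $Z_N\cap A\in F^+$. For $z\in Z_N$, the hull
\[
N(z)=\Sk(N\cup\{z\})=\{h(z)\mid h\in N\text{ is a function on }Z\}
\]
satisfies $N\sqsubseteq N(z)$.

Now fix a countable $M\prec\mathcal{A}$ and a condition $p\in M$. List the names in $M$ for elements of $\omega_1^V$ as $\langle\dot\xi_n\mid n<\omega\rangle$. We build $q\leq p$ with trunk $\tr(p)$, level by level. To each node $t$ of $q$ lying $n$ steps above the trunk, we attach a countable $M_t\prec\mathcal{A}$ with $M\sqsubseteq M_t$, and a condition $p_t\in M_t$ with trunk $t$ that decides $\dot\xi_n$.

For $t=\tr(p)$, take $M_t=M$ and $p_t\leq p$. Given $M_t$ and $p_t$, let
\[
\Suc_q(t)=\Suc_{p_t}(t)\cap Z_{M_t}\in F^+.
\]
For $z$ in this set, let $M_{t^\frown\langle z\rangle}=M_t(z)$ and choose $p_{t^\frown\langle z\rangle}\leq p_t$ inside this model.

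The nodes of $q$ comparable with $t$ all lie in $p_t$. The value decided by $p_t$ belongs to $M_t\cap\omega_1=M\cap\omega_1$. Thus $q$ forces $\dot\xi_n<M\cap\omega_1$ for every $n$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\kappa\geq\aleph_2$ be regular.
\begin{enumerate}
\item If $T\subseteq[W_Z]^\omega$ is semistationary, then $Z=\bigcup_{x\in T}Z_x$.
\item Suppose that every semistationary $S\subseteq[W_Z]^\omega$ has a subset $T$ with $|T|<\kappa$ and $Z=\bigcup_{x\in T}Z_x$. Then $\Nm(Z,F)$ is semiproper for every $\kappa$-complete filter $F$ over $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $z\notin\bigcup_{x\in T}Z_x$, then $s\mapsto\sup\{f(z)\mid f\in s\cap{}^Z\omega_1\}$ kills $T$.

(2) If $A\in F^+$ and $S_A$ were semistationary, then $A$ would be a union of fewer than $\kappa$ sets $Z_x\cap A\notin F^+$. This contradicts $\kappa$-completeness. Now apply Lemma~\ref{lem:criterion}(2).
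\end{proof}

\subsection{Square sequences}

A \emph{$\square(\mu,{<}\tau)$-sequence} is a sequence $\langle\CC_\alpha\mid\alpha<\mu\text{ limit}\rangle$ such that:
\begin{itemize}
\item $\CC_\alpha$ is a nonempty family of fewer than $\tau$ clubs in $\alpha$.
\item If $C\in\CC_\alpha$ and $\beta\in\Lim(C)$, then $C\cap\beta\in\CC_\beta$.
\item There is no \emph{thread}, that is, no club $D\subseteq\mu$ with $D\cap\alpha\in\CC_\alpha$ for all $\alpha\in\Lim(D)$.
\end{itemize}
We write $\square(\mu)$ for $\square(\mu,{<}2)$. The definition in~\cite{tsukuura2} uses a single $C$-sequence $\langle C_\beta\mid\beta<\mu\rangle$. Such a sequence gives one in our sense, by letting $\CC_\alpha$ consist of those $C_\beta\cap\alpha$ with $\beta\geq\alpha$ that are unbounded in $\alpha$.

For an uncountable cardinal $\theta$, Jensen's principle $\square_\theta$ implies $\square(\theta^+)$. It can be forced by \emph{Jensen's poset}, which is $(\theta+1)$-strategically closed and hence adds no $\theta$-sequences; see~\cite{cfm}. We also need the following classical fact; see \cite[Proposition 7.9]{kanamori}.

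\begin{lem}[Kurepa]\label{lem:kurepa}
Let $\tau<\mu$ be infinite regular cardinals. A tree of height $\mu$ whose levels have size less than $\tau$ has a cofinal branch.
\end{lem}

\section{A filter associated with a non-reflecting set}\label{sec:filter}

In this section, $\kappa\geq\aleph_2$ is regular, $\lambda\geq\kappa$, $Z=\Pkl$, $\nu=|Z|=\lambda^{<\kappa}$ and $\theta=2^\nu$. Since $\kappa$ is regular, $\nu^{<\kappa}=\nu$.

Hayut~\cite{hayut} used an independent family of sets to code a theory into a filter. Tsukuura~\cite{tsukuura2} used one to code a thin list. We use an independent family of functions, in the manner of Engelking and Kar{\l}owicz~\cite{ek}, to code witnesses to non-semistationarity.

\begin{lem}\label{lem:indep}
Let $I$ be a set of size at most $\theta$. There are functions $g_i:Z\to\omega_1$ for $i\in I$ with the following property. For every $a\in\mathcal{P}_\kappa I$ and every $h:a\to\omega_1$, the set $\{z\in Z\mid\forall i\in a\,(g_i(z)=h(i))\}$ is cofinal in $\langle Z,\subseteq\rangle$.
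\end{lem}
\begin{proof}
We may assume that $I=\mathcal{P}(\nu)$. Let $J$ be the set of pairs $\langle b,k\rangle$, where $b\in\mathcal{P}_\kappa\nu$ and $k$ is a partial function from $\mathcal{P}(b)$ to $\omega_1$ of size less than $\kappa$. Then $|J|=\nu$.

Each $w\in Z$ has $\nu$ many supersets in $Z$. By a recursion of length $\nu$, choose pairwise distinct $z_{j,w}\in Z$ with $w\subseteq z_{j,w}$, for $\langle j,w\rangle\in J\times Z$. If $j=\langle b,k\rangle$ and $i\cap b\in\mathrm{dom}(k)$, put $g_i(z_{j,w})=k(i\cap b)$. Let all other values be $0$.

Given $a$ and $h$, pick $b\in\mathcal{P}_\kappa\nu$ such that $i\mapsto i\cap b$ is injective on $a$. Define $k(i\cap b)=h(i)$ for $i\in a$. Then $z_{\langle b,k\rangle,w}$ lies in the required set for every $w\in Z$.
\end{proof}

\begin{lem}\label{lem:filter}
Let $\kappa\leq\mu\leq\theta$. If $\R(\mu,\kappa)$ fails, then there is a $\kappa$-complete fine filter $F$ over $Z$, generated by at most $(\mu+\lambda)^{<\kappa}$ sets, such that $\Nm(Z,F)$ is not semiproper.
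\end{lem}
\begin{proof}
Let $S\subseteq[\mu]^\omega$ be semistationary, with no semistationary subset of size less than $\kappa$. Take $\langle g_s\mid s\in[\mu]^{<\omega}\rangle$ from Lemma~\ref{lem:indep}. For $x\in S$, let
\[
B_x=\{z\in Z\mid g_s(z)\geq x\cap\omega_1\text{ for some finite }s\subseteq x\}.
\]
Suppose that $T\subseteq S$ and $|T|<\kappa$. Then $a=\bigcup T$ has size less than $\kappa$, and some function $f$ kills $T$. Cofinally many $z$ satisfy $g_s(z)=f(s)$ for all $s\in[a]^{<\omega}$. All of them belong to $\bigcap_{x\in T}B_x$. Therefore the sets
\[
\{z\in Z\mid w\subseteq z\}\cap\bigcap_{x\in T}B_x\qquad(w\in Z,\ T\subseteq S,\ |T|<\kappa)
\]
are nonempty, and they generate a $\kappa$-complete fine filter $F$. There are at most $(\mu+\lambda)^{<\kappa}$ of them.

Since $S$ is semistationary, there are stationarily many countable $M\prec\mathcal{H}_\chi$ such that $\langle g_s\mid s\in[\mu]^{<\omega}\rangle\in M$ and $x\sqsubseteq M\cap\mu$ for some $x\in S$. For such $M$ and $x$, we have $g_s\in M$ for every finite $s\subseteq x$, and $x\cap\omega_1=M\cap\omega_1$. Hence $Z_M\cap B_x=\emptyset$, and so $Z_M\notin F^+$. By Lemma~\ref{lem:criterion}(1), $\Nm(Z,F)$ is not semiproper.
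\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Lemma~\ref{lem:filter} with $\mu=\theta$ shows that (1) implies (2). Since $|W_Z|=\theta$, the two parts of Lemma~\ref{lem:cover} show that (2) implies (1). The statement about (3) is Lemma~\ref{lem:RSSR}.
\end{proof}

\begin{coro}\label{coro:refl}
Let $\mu\in[\lambda,\theta]$ be regular. Suppose that $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ generated by at most $\mu^{<\kappa}$ sets. Then every stationary subset of $E^\mu_\omega$ reflects at an ordinal of cofinality less than $\kappa$.
\end{coro}
\begin{proof}
Lemmas~\ref{lem:filter} and~\ref{lem:RSSR} give $\SSR([\mu]^\omega,{<}\kappa)$. Sakai~\cite{sakai} proved that this principle implies the stated conclusion.
\end{proof}

\section{Square sequences of width $\aleph_1$}\label{sec:square}

This section proves Theorem~\ref{thm:square}. Fix $\tau\in\{\aleph_1,\aleph_2\}$, a regular $\mu>\tau$, and a $\square(\mu,{<}\tau)$-sequence $\langle\CC_\alpha\mid\alpha<\mu\text{ limit}\rangle$.

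As in~\cite{sv,tpw}, we construct a countable model $M$ with prescribed gaps and test it against the clubs in $\CC_{\sup(M\cap\mu)}$. When this family is countable, its members can be treated one at a time. In our case it may be uncountable. We handle this by showing that a club can pass the test only if one particular initial segment of it lies in $M$. At suitable ordinals of cofinality $\tau$, that initial segment determines the club. So we can diagonalize against the countably many elements of $M$ instead.

For each $\gamma\in E^\mu_{\omega_1}$, fix an enumeration $\CC_\gamma=\{C^\gamma_i\mid i<\omega_1\}$, allowing repetitions. Fix also an increasing cofinal map $e_\gamma:\omega_1\to\gamma$. For $C\in\CC_\delta$, define $h_C:\delta\cap E^\mu_{\omega_1}\to\omega_1$ by
\[
h_C(\gamma)=\begin{cases}
\min\{i\mid C\cap\gamma=C^\gamma_i\}&\text{if }\gamma\in\Lim(C),\\
\min\{i\mid C\cap\gamma\subseteq e_\gamma(i)\}&\text{otherwise.}
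\end{cases}
\]
The value $h_C(\gamma)$ depends only on $\gamma$ and $C\cap\gamma$.

Let $S$ be the set of all $x\in[\mu]^\omega$ without a largest element such that
\[
\forall C\in\CC_{\sup x}\ \exists\gamma\in x\cap E^\mu_{\omega_1}\ \bigl(h_C(\gamma)\geq x\cap\omega_1\bigr).
\]
We show that $S$ is as required.

\begin{lem}\label{lem:nonreflect}
$S\cap[\beta]^\omega$ is non-semistationary for every $\beta<\mu$.
\end{lem}
\begin{proof}
We use induction on $\beta$. For $\beta\leq\omega_1$ the set is empty. At successor steps it does not change, because members of $S$ have no largest element.

Let $\beta$ be a limit ordinal. Pick $D\in\CC_\beta$, and for each $\alpha<\beta$ pick a monotone $f_\alpha:[\mu]^{<\omega}\to\omega_1$ killing $S\cap[\alpha]^\omega$. For a nonempty finite $s\subseteq\beta$, let $s^+=\min(D\setminus(\max s+1))$ and
\[
f(s)=\max\bigl(\{f_{s^+}(s)\}\cup\{h_D(\gamma)\mid\gamma\in s\cap E^\mu_{\omega_1}\}\bigr).
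\]
Let $x\in S\cap[\beta]^\omega$ and $\delta=\sup x$. We check that $f$ kills $x$.

If $D\cap\delta$ is unbounded in $\delta$, then $D\cap\delta\in\CC_\delta$. By the definition of $S$, some $\gamma\in x\cap E^\mu_{\omega_1}$ satisfies $f(\{\gamma\})\geq h_D(\gamma)=h_{D\cap\delta}(\gamma)\geq x\cap\omega_1$.

Otherwise $\delta<\beta$. Let $\alpha=\min(D\setminus\delta)$, so that $x\subseteq\alpha<\beta$. There is a finite $s\subseteq x$ with $f_\alpha(s)\geq x\cap\omega_1$. By monotonicity, we may enlarge $s$ so that $\max s\geq\sup(D\cap\delta)$. Then $s^+=\alpha$, and $f(s)\geq x\cap\omega_1$.
\end{proof}

It remains to prove that $S$ is stationary. We need three lemmas.

\begin{lem}\label{lem:separate}
There are $\alpha^*<\mu$ and a stationary $Y\subseteq E^\mu_\tau$ such that, for every $\varepsilon\in Y$, the map $C\mapsto C\cap\alpha^*$ is injective on $\CC_\varepsilon$.
\end{lem}
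\begin{proof}
Let $\varepsilon\in E^\mu_\tau$. Any two distinct members of $\CC_\varepsilon$ differ below some $\alpha<\varepsilon$. Since $|\CC_\varepsilon|<\cf(\varepsilon)$, one $\alpha<\varepsilon$ works for all pairs. The set $E^\mu_\tau$ is stationary because $\tau<\mu$, so Fodor's lemma applies.
\end{proof}

For families consisting of a single club, the next lemma is the amenability of square sequences, studied by Brodsky and Rinot~\cite{br}. A related lemma for countable width appears in~\cite{tpw}.

\begin{lem}\label{lem:amenable}
Let $\Gamma\subseteq\mu$ be unbounded. For club many $\varepsilon<\mu$, the set $(\Gamma\cap\varepsilon)\setminus\bigcup\mathcal{D}$ is unbounded in $\varepsilon$ for every finite $\mathcal{D}\subseteq\CC_\varepsilon$.
\end{lem}
\begin{proof}
Let $B_k$ be the set of limit $\varepsilon<\mu$ such that $(\Gamma\cap\varepsilon)\setminus\bigcup\mathcal{D}$ is bounded in $\varepsilon$ for some $\mathcal{D}\subseteq\CC_\varepsilon$ with $|\mathcal{D}|\leq k$. It suffices to show that each $B_k$ is nonstationary. This is clear for $k=0$.

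Suppose that $E$ is a club of limit ordinals disjoint from $B_k$, but $B_{k+1}$ is stationary. By Fodor's lemma, there are $\eta<\mu$, a stationary $B\subseteq B_{k+1}$, and nonempty families $\mathcal{D}_\varepsilon\subseteq\CC_\varepsilon$ of size at most $k+1$, such that
\[
\Gamma\cap[\eta,\varepsilon)\subseteq\bigcup\mathcal{D}_\varepsilon\qquad\text{for all }\varepsilon\in B.
\]

Let $\varepsilon\in B$ and $\alpha\in E\cap(\eta,\varepsilon)$. The family
\[
\{C\cap\alpha\mid C\in\mathcal{D}_\varepsilon,\ \alpha\in\Lim(C)\}\subseteq\CC_\alpha
\]
covers all but a bounded part of $\Gamma\cap\alpha$. Since $\alpha\notin B_k$, it has $k+1$ members. Thus $\alpha\in\Lim(C)$ for every $C\in\mathcal{D}_\varepsilon$.

Choose $C_\varepsilon\in\mathcal{D}_\varepsilon$ for each $\varepsilon\in B$. For $\alpha\in E\setminus(\eta+1)$, let
\[
T_\alpha=\{C_\varepsilon\cap\alpha\mid\varepsilon\in B,\ \varepsilon>\alpha\}\subseteq\CC_\alpha .
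\]
Under end-extension, these sets are the levels of a tree of height $\mu$. They have size less than $\tau$. By Lemma~\ref{lem:kurepa}, the tree has a cofinal branch. Its union is a club $D$ with $D\cap\alpha\in\CC_\alpha$ for all $\alpha\in E\setminus(\eta+1)$. By coherence, $D$ is a thread, which is a contradiction.
\end{proof}

The third lemma comes from the game of Veli\v{c}kovi\'c~\cite{velickovic}, in the form used by Sakai and Veli\v{c}kovi\'c~\cite{sv}.

\begin{lem}\label{lem:game}
Fix an expansion of $\langle\mathcal{H}_\chi,\in,\lhd\rangle$ in a countable language. There are ordinals $\alpha(t)<\mu$ and $\gamma(t,\beta)\in E^\mu_{\omega_1}$, for $t\in{}^{<\omega}\mu$ and $\beta<\mu$, such that:
\begin{enumerate}
\item $\gamma(t,\beta)>\max\{\alpha(t),\beta\}$.
\item If $b\in{}^\omega\mu$, $\gamma_n=\gamma(b\res n,b(n))$ and $M=\Sk(\{\gamma_n\mid n<\omega\})$, then $M\cap\gamma_n\subseteq\alpha(b\res n)$ for all $n$.
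\end{enumerate}
\end{lem}
\begin{proof}
Consider the following game of length $\omega$. In round $n$, Player I plays $\alpha_n<\mu$, then Player II plays $\beta_n<\mu$, and then Player I plays $\gamma_n\in E^\mu_{\omega_1}$ above both. Player I wins if $\Sk(\{\gamma_m\mid m<\omega\})\cap\gamma_n\subseteq\alpha_n$ for all $n$. A winning strategy for Player I gives the required ordinals. The game is closed for Player I, so it is enough to defeat an arbitrary strategy $\sigma$ of Player II.

Choose $\gamma_0<\gamma_1<\cdots$ in $E^\mu_{\omega_1}$, each closed under $\sigma$. Let $M=\Sk(\{\gamma_n\mid n<\omega\})$ and $\alpha_n=\sup(M\cap\gamma_n)+1$. Since $M$ is countable, $\alpha_n<\gamma_n$. When Player I plays these ordinals, the $n$-th reply of $\sigma$ is below $\gamma_n$. So the play is legal, and Player I wins it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Lemma~\ref{lem:nonreflect}, we need only show that $S$ is stationary. Let $H:[\mu]^{<\omega}\to\mu$. We find a member of $S$ that is closed under $H$.

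Fix $\alpha^*$ and $Y$ as in Lemma~\ref{lem:separate}. Skolem hulls are taken in the expansion of $\langle\mathcal{H}_\chi,\in,\lhd\rangle$ by constants for $\mu$, $H$, $\alpha^*$, $\langle C^\gamma_i\mid\gamma\in E^\mu_{\omega_1},\,i<\omega_1\rangle$ and $\langle e_\gamma\mid\gamma\in E^\mu_{\omega_1}\rangle$. Apply Lemma~\ref{lem:game} to this structure. For $t\in{}^{<\omega}\mu$, the set $\Gamma_t=\{\gamma(t,\beta)\mid\beta<\mu\}$ is unbounded in $\mu$.

By Lemma~\ref{lem:amenable} and diagonal intersection, there is a club $E\subseteq\mu$ such that every $\varepsilon\in E$ satisfies:
\begin{enumerate}
\item[(E1)] $\Sk(\varepsilon)\cap\mu=\varepsilon$. In particular, $\alpha^*<\varepsilon$.
\item[(E2)] $\alpha(t)<\varepsilon$ for all $t\in{}^{<\omega}\varepsilon$.
\item[(E3)] $(\Gamma_t\cap\varepsilon)\setminus\bigcup\mathcal{D}$ is unbounded in $\varepsilon$, for all $t\in{}^{<\omega}\varepsilon$ and all finite $\mathcal{D}\subseteq\CC_\varepsilon$.
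\end{enumerate}
Choose $\delta_0<\delta_1<\cdots$ in $E\cap Y$, and let $\delta=\sup_n\delta_n$.

For each $n$, we have $|\CC_\delta|<\tau=\cf(\delta_{n+1})$. So there is $\eta_n\in(\delta_n,\delta_{n+1})$ such that every $C\in\CC_\delta$ satisfies:
\begin{enumerate}
\item[(a)] If $\delta_{n+1}\notin\Lim(C)$, then $C\cap\delta_{n+1}\subseteq\eta_n$.
\item[(b)] If $\delta_{n+1}\in\Lim(C)$, then $C\cap[\delta_n,\eta_n)\neq\emptyset$.
\end{enumerate}

We now choose ordinals $\beta_n<\gamma_n<\delta_{n+1}$ by recursion. Suppose that they have been chosen for all indices below $n$. Then $t_n=\langle\beta_m\mid m<n\rangle$ belongs to ${}^{<\omega}\delta_n$. Let $M_n=\Sk(\{\gamma_m\mid m<n\})$, and fix an enumeration of $M_n$ in type $\omega$. Let $K_n$ be the finite set consisting of the first $n$ elements of each of $M_0,\dots,M_n$. Put
\[
\mathcal{D}_n=\{D\in\CC_{\delta_{n+1}}\mid D\cap\alpha^*\in K_n\}.
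\]
Since $\delta_{n+1}\in Y$, the family $\mathcal{D}_n$ is finite. By (E3), we can choose $\beta_n$ so that $\gamma_n=\gamma(t_n,\beta_n)$ satisfies
\begin{equation}\label{eq:choice}
\eta_n<\gamma_n<\delta_{n+1}\qquad\text{and}\qquad\gamma_n\notin\textstyle\bigcup\mathcal{D}_n .
\end{equation}
We have $\beta_n<\gamma_n$ by Lemma~\ref{lem:game}(1). This completes the recursion.

Let $M=\Sk(\{\gamma_n\mid n<\omega\})$. The sets $K_n$ increase with union $M$. By (E1), $M\cap\mu$ is a cofinal subset of $\delta$. It is closed under $H$. By Lemma~\ref{lem:game}(2) and (E2),
\begin{equation}\label{eq:gap}
M\cap\gamma_n\subseteq\delta_n\qquad\text{for all }n.
\end{equation}

Suppose, towards a contradiction, that $M\cap\mu\notin S$. Then there is $C\in\CC_\delta$ such that $h_C(\gamma_n)\in M\cap\omega_1$ for all $n$. Since $C$ is unbounded in $\delta$, the set
\[
X=\{n<\omega\mid C\cap[\delta_n,\delta_{n+1})\neq\emptyset\}
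\]
is infinite.

\begin{clam}
If $n\in X$, then $\gamma_n\in C$, $C\cap\delta_{n+1}\in\CC_{\delta_{n+1}}$, and $C\cap\alpha^*\in M$.
\end{clam}
\begin{proof}[Proof of Claim]
Let $i=h_C(\gamma_n)\in M$. By (a) and (b), $C$ meets $[\delta_n,\eta_n)$. Hence it meets $[\delta_n,\gamma_n)$.

If $\gamma_n\notin\Lim(C)$, then $C\cap\gamma_n\subseteq e_{\gamma_n}(i)$. But $e_{\gamma_n}(i)\in M\cap\gamma_n$, so \eqref{eq:gap} gives $C\cap\gamma_n\subseteq\delta_n$. This is impossible. Therefore $\gamma_n\in\Lim(C)\subseteq C$, and $C\cap\gamma_n=C^{\gamma_n}_i\in M$. Since $\alpha^*\in M\cap\gamma_n$, it follows that $C\cap\alpha^*\in M$.

Finally, $\gamma_n\in C\cap(\eta_n,\delta_{n+1})$. By (a), $\delta_{n+1}\in\Lim(C)$, and so $C\cap\delta_{n+1}\in\CC_{\delta_{n+1}}$.
\end{proof}

By the claim, $C\cap\alpha^*\in M$. Choose $n\in X$ so large that $C\cap\alpha^*\in K_n$. By the claim again, $C\cap\delta_{n+1}\in\mathcal{D}_n$ and $\gamma_n\in C\cap\delta_{n+1}$. This contradicts \eqref{eq:choice}. Hence $M\cap\mu\in S$.
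\end{proof}

\section{Theorem~\ref{thm:main} and its optimality}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:equiv}, $\R(\mu,\kappa)$ holds. Let $\tau=\aleph_2$ if $\mu\geq\aleph_3$, and let $\tau=\aleph_1$ if $\mu=\aleph_2$. Suppose that $\square(\mu,{<}\tau)$ holds, and take $S$ from Theorem~\ref{thm:square}. There is a semistationary $T\subseteq S$ with $|T|<\kappa$. Since $\mu\geq\kappa$ is regular, $T\subseteq S\cap[\beta]^\omega$ for some $\beta<\mu$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:dagger}]
The set given by Theorem~\ref{thm:square} is a counterexample to $\SSR$. The principle $(\dagger)$ is equivalent to $\SSR$~\cite{shelah}, and Rado's Conjecture implies $(\dagger)$ by Doebler's theorem~\cite{doebler}.
\end{proof}

Theorem~\ref{thm:square} also applies to a single forcing. For example, the next corollary covers the ordinary Namba forcing over $\mu$, for which the case of countable width is treated in \cite[Section 4]{tsukuura2}.

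\begin{coro}
If $\mu\geq\aleph_3$ is regular and $\square(\mu,{<}\aleph_2)$ holds, then no semiproper poset forces $\cf(\mu)=\omega$.
\end{coro}
\begin{proof}
In such an extension, the set $S$ of Theorem~\ref{thm:square} would be a union of countably many non-semistationary sets $S\cap[\beta]^\omega$.
\end{proof}

We turn to optimality. We use the following facts. $\MM$ implies $(\dagger)$, and it implies $\lambda^{\aleph_1}=\lambda$ for all regular $\lambda\geq\aleph_2$~\cite{fms}. It is preserved by $\aleph_2$-directed closed forcing \cite[Theorem 4.3]{larson}. By Lemma~\ref{lem:RSSR} and Theorem~\ref{thm:equiv}, $(\dagger)$ implies the hypothesis of Theorem~\ref{thm:main} for all $\kappa$ and $\lambda$. Items (1) and (2) below are known; compare \cite{fuchs} and \cite[Section 5]{tsukuura2}.

\begin{prop}\label{prop:optimal}
\mbox{}
\begin{enumerate}
\item If $\MM$ holds and $\mu\geq\aleph_3$ is regular, then $(\dagger)$ and $\square(\mu,{<}\aleph_3)$ hold in an extension with the same cofinalities up to $\mu$.
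\item If there is a supercompact cardinal, then $(\dagger)$ and $\square(\aleph_2,{<}\aleph_2)$ hold in an extension.
\item If the hypothesis of Theorem~\ref{thm:main} holds and $\theta=2^{\lambda^{<\kappa}}$, then it holds in an extension in which $\theta=2^{\lambda^{<\kappa}}$ and $\square(\theta^+)$ holds.
\item If $\kappa$ is supercompact and $\mu\in[\aleph_1,\kappa)$ is regular, then in some extension $\square(\mu)$ holds, and the hypothesis of Theorem~\ref{thm:main} holds for $\kappa$ and all $\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) An $\aleph_2$-directed closed, $\mu$-strategically closed poset adds an indexed $\square(\mu,{<}\aleph_3)$-sequence \cite[Section 7]{lh}. This poset preserves $\MM$.

(2) Collapsing the supercompact cardinal to $\aleph_2$ with countable conditions forces $(\dagger)$ and $\CH$~\cite{fms}. $\CH$ implies the weak square $\square^*_{\aleph_1}$, and hence $\square(\aleph_2,{<}\aleph_2)$.

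(3) Jensen's poset for $\square_\theta$ adds no $\theta$-sequences. Since $\theta^\omega=\theta$, it preserves $\R(\theta,\kappa)$. Apply Theorem~\ref{thm:equiv}.

(4) Add a $\square(\mu)$-sequence by initial segments. This poset has size less than $\kappa$, so $\kappa$ remains supercompact. Let $T\subseteq[\theta]^\omega$ be semistationary, and let $j$ be a $\theta^\omega$-supercompactness embedding. In the target model, $j``T$ is a semistationary subset of $j(T)$ of size less than $j(\kappa)$. So $\R(\theta,\kappa)$ holds for every $\theta$, and Theorem~\ref{thm:equiv} applies.
\end{proof}

\section{Theorems~\ref{thm:model1} and~\ref{thm:model2}}\label{sec:models}

\begin{proof}[Proof of Theorem~\ref{thm:model1}]
Let $\theta=\lambda^+$. After adding a Cohen subset of $\theta$, we have a model $V_0$ of $\MM$ in which $2^\lambda=\theta$. Let $V_1$ be its extension by Jensen's poset for $\square_\theta$. In $V_1$, Theorem~\ref{thm:square} gives a stationary $S\subseteq[\theta^+]^\omega$ such that $S\cap[\beta]^\omega$ is non-semistationary for all $\beta<\theta^+$.

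We define a poset $P$ in $V_1$. A condition is a triple $p=\langle a_p,\eta_p,g_p\rangle$, where
\[
a_p\subseteq\theta^+,\qquad|a_p|\leq\lambda,\qquad\eta_p<\theta,\qquad g_p:\eta_p\times[a_p]^{<\omega}\to\omega_1 .
\]
Let $q\leq p$ if $a_q\supseteq a_p$, $\eta_q\geq\eta_p$, $g_q\supseteq g_p$, and $g_q(\zeta,\cdot)$ kills $S\cap[a_p]^\omega$ for every $\zeta\in[\eta_p,\eta_q)$.

The coordinatewise union of a directed set of at most $\lambda$ conditions is a lower bound for it. So $P$ is $\theta$-directed closed. Two conditions with the same $\eta$ are compatible if their functions agree on the common domain. Since $\theta^\lambda=\theta$, the $\Delta$-system lemma shows that $P$ is $\theta^+$-c.c. For $\beta<\theta^+$, let $P_\beta=\{p\in P\mid a_p\subseteq\beta\}$. This poset is also $\theta$-directed closed, and it has size at most $\theta$.

\begin{clam}
$P_\beta$ is a regular suborder of $P$.
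\end{clam}
\begin{proof}[Proof of Claim]
For $p\in P$, let $p\res\beta\in P_\beta$ be the restriction of $p$ to $a_p\cap\beta$. This map preserves the order and fixes $P_\beta$ pointwise. So it suffices to show that every $q\leq p\res\beta$ in $P_\beta$ is compatible with $p$.

Fix a monotone $f:[\theta^+]^{<\omega}\to\omega_1$ killing $S\cap[a_p]^\omega$. Define $r$ by $a_r=a_p\cup a_q$ and $\eta_r=\eta_q$. Let $g_r$ extend $g_p\cup g_q$, with $g_r(\zeta,s)=f(s)$ on all remaining pairs. Clearly $r\leq q$.

To see that $r\leq p$, take $\zeta\in[\eta_p,\eta_q)$ and $x\in S\cap[a_p]^\omega$. If $x\subseteq\beta$, then $g_q(\zeta,\cdot)$ kills $x$. Otherwise, by monotonicity, there is a finite $s\subseteq x$ with $s\not\subseteq\beta$ and $f(s)\geq x\cap\omega_1$. For this $s$ we have $g_r(\zeta,s)=f(s)$.
\end{proof}

Let $G$ be $P$-generic over $V_1$. The model $V_1[G]$ has no $\lambda$-sequences of ordinals outside $V_0$, and $\theta^+$ is preserved. So $\lambda^{\aleph_1}=\lambda$ and $2^\lambda=\theta$ hold there.

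For (1), by Theorem~\ref{thm:equiv}, we check $\R(\theta,\aleph_2)$. Let $T\subseteq[\theta]^\omega$ be semistationary in $V_1[G]$. Since $|[\theta]^\omega|=\theta$, the chain condition gives $\beta<\theta^+$ and a $P_\beta$-name for $T$ of size at most $\theta$. Both this name and $P_\beta$ belong to $V_0$, because $V_1$ has no new $\theta$-sequences. Thus $T\in V_0[G\cap P_\beta]$, and this is a model of $\MM$.

The set $T$ is semistationary in that model, so it has a semistationary subset $T'$ of size $\aleph_1$ there. If a function in $V_1[G]$ killed $T'$, then its restriction to $[\bigcup T']^{<\omega}$ would lie in $V_0$. So $T'$ is still semistationary in $V_1[G]$.

For (2), note that $S$ remains stationary, since $P$ is $\sigma$-closed. Each $a_p$ can be enlarged while keeping $\eta_p$ fixed. Each $\eta_p$ can be increased because $S\cap[a_p]^\omega$ is non-semistationary. Hence $G$ yields functions $g_\zeta:[\theta^+]^{<\omega}\to\omega_1$ for $\zeta<\theta$, and each $x\in S$ is killed by $g_\zeta$ for all sufficiently large $\zeta$.

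Consider any further extension that preserves $\omega_1$ and contains a cofinal sequence $\langle\zeta_n\mid n<\omega\rangle$ in $\theta$. There, the pointwise supremum of the $g_{\zeta_n}$ kills $S$. Since $\Nm(\aleph_2,\theta)$ adds such a sequence, it is not semiproper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model2}]
Let $\kappa$ be supercompact. Let $Q=\mathrm{Coll}(\aleph_1,{<}\kappa)\times\mathrm{Add}(\aleph_1,\kappa^+)$, where the second factor is the countable support product of $\kappa^+$ copies of ${}^{<\omega_1}\omega_1$. This poset is $\sigma$-closed and $\kappa$-c.c. Let $G$ be $Q$-generic. Then $V[G]$ satisfies $\CH$ and $\kappa=\aleph_2$.

\begin{clam}
The following hold in $V[G]$.
\begin{enumerate}
\item[(i)] $\R(\theta,\aleph_2)$ holds for every $\theta$.
\item[(ii)] Given $\aleph_2$ many dense subsets of ${}^{<\omega_1}\omega_1$, some $b:\omega_1\to\omega_1$ has an initial segment in each of them.
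\end{enumerate}
\end{clam}
\begin{proof}[Proof of Claim]
For (i) we use the usual lifting argument. We may assume that $\theta=\theta^\omega\geq\kappa^+$ in $V$. Let $T\subseteq[\theta]^\omega$ be semistationary in $V[G]$. Let $j:V\to N$ be a $\theta$-supercompactness embedding with critical point $\kappa$.

In $N$, the poset $j(Q)$ is the product of $j``Q\simeq Q$ and a $\sigma$-closed poset $Q'$. If $G'$ is $Q'$-generic over $V[G]$, then $j$ lifts to $j:V[G]\to N[G][G']$. The set $T$ is still semistationary in $V[G][G']$. So is its copy $j``T=\{j``x\mid x\in T\}$. This copy belongs to $N[G][G']$, is contained in $j(T)$, and has size $\aleph_1$ there. Elementarity gives (i).

For (ii), the chain condition shows that the given sets lie in the extension by the collapse and $\kappa$ many of the Cohen coordinates. Any other coordinate supplies $b$.
\end{proof}

Work in $V[G]$. Let $P$ be Jensen's poset for $\square_{\aleph_2}$, and let $Z=\omega_2$. Forcing with $P$ does not change $W_Z$ or $[W_Z]^\omega$. We show that it forces the hypothesis of Lemma~\ref{lem:cover}(2) for $\aleph_2$, which completes the proof.

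Suppose that $p$ forces $\dot S\subseteq[W_Z]^\omega$ to be semistationary. For $q\leq p$, let
\[
S_q=\{x\in[W_Z]^\omega\mid\exists r\leq q\ (r\force x\in\dot S)\}.
\]
Since $q\force\dot S\subseteq S_q$, the set $S_q$ is semistationary. By (i), it has a semistationary subset $\{x(q,i)\mid i<\omega_1\}$. Choose $r(q,i)\leq q$ forcing $x(q,i)\in\dot S$.

Fix a winning strategy for Player II in the game witnessing the strategic closure of $P$. We define conditions $p_u$ for $u\in{}^{\leq\omega_1}\omega_1$, by runs of the game in which Player II follows this strategy:
\begin{itemize}
\item $p_\emptyset$ is the reply of Player II to the opening move $p$.
\item $p_{u^\frown\langle i\rangle}$ is the reply of Player II when Player I answers $p_u$ with $r(p_u,i)$.
\item If $u$ has limit length, then $p_u$ is the move of Player II after the run determined by the proper initial segments of $u$.
\end{itemize}
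For $z\in Z$, let
\[
D_z=\{u^\frown\langle i\rangle\in{}^{<\omega_1}\omega_1\mid z\in Z_{x(p_u,i)}\}.
\]
By Lemma~\ref{lem:cover}(1), each $D_z$ is dense. Take $b$ as in (ii) for these sets, and let $T=\{x(p_{b\res\alpha},b(\alpha))\mid\alpha<\omega_1\}$. Then $|T|\leq\aleph_1$ and $Z=\bigcup_{x\in T}Z_x$. Moreover, $p_b\leq p$ forces $T\subseteq\dot S$.
\end{proof}

\section{Observations and questions}\label{sec:ques}

Theorem~\ref{thm:equiv} identifies the hypothesis of Theorem~\ref{thm:main} with $\R(2^{\lambda^{<\kappa}},\kappa)$ in all cases. We have matched this with the usual semistationary reflection principle only when $\kappa=\aleph_2$, or when $\nu^\omega<\kappa$ for all $\nu<\kappa$.

\begin{ques}
Does $\SSR([\theta]^\omega,{<}\kappa)$ imply $\R(\theta,\kappa)$ for every regular $\kappa\geq\aleph_2$?
\end{ques}

By Theorem~\ref{thm:model2}, the semiproperness of all Namba forcings given by filters over $\aleph_2$ does not by itself refute $\square_{\aleph_2}$. So a lower bound on its consistency strength cannot be read off directly from the failure of squares at $\aleph_2$ and $\aleph_3$. Our model uses a supercompact cardinal, and we do not know how much is needed.

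\begin{ques}
What is the consistency strength of the statement that $\square_{\aleph_2}$ holds and $\Nm(\aleph_2,F)$ is semiproper for every $\aleph_2$-complete filter $F$ over $\aleph_2$?
\end{ques}

\end{document}
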